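\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.03in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ones}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\qd}{d_{\mathrm q}}
\newcommand{\gv}{\delta_{\mathrm{GV}}}
\newcommand{\sd}{\delta_{\mathrm{sd}}}

\begin{document}

\title{Saturating Metric Completion and Sharp Additive Hardness\\
for Quantum and Graph-State Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distance of a stabilizer code on $N$ qubits is known to be NP-hard to
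approximate within additive error $cN$ for some small $c>0$. We ask how large
$c$ can be. We prove that at every rate it is NP-hard, under one-sided
randomized reductions, to distinguish distance at most $N^\eps$ from distance
on the quantum Gilbert--Varshamov bound. The same holds for graph states.
Ostrovsky's instances give a constant below $1/480$. Ours give every
$c<0.0946\ldots$, and this is best possible if the Gilbert--Varshamov bound is
asymptotically tight. With deterministic reductions we obtain every $c<0.0473$
for codes and every $c<1/56$ for graph states. For large local dimension we
determine the constant with no assumption about codes. It is NP-hard, under
deterministic reductions, to distinguish distance at most $N^\eps$ from
distance exactly on the quantum Singleton bound, and one can come arbitrarily
close to that bound with constant local dimension.

\smallskip
These results come from a \emph{saturating metric completion}. It turns a
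classical code of low rate into a stabilizer code with the same \emph{relative}
distance, up to a cutoff at the Gilbert--Varshamov or Singleton bound.
\end{abstract}

\tableofcontents

%=====================================================================
\section{Introduction}

Ostrovsky~\cite{Ost26} and Kapshikar~\cite{Kap26} recently proved linear
additive hardness for quantum distance, improving the square-root gaps
of~\cite{KK23,GJS25}. Ostrovsky's reduction is deterministic and also covers
graph states. Both papers state their results with an unspecified constant.
But an algorithm that sees only the length and the rate already has linear
error. Whether efficient computation can improve on such a blind guess is
therefore a question about the constant. We show that for large local dimension
it essentially cannot. For qubits we reach the same conclusion provided that
random codes have asymptotically optimal distance.

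We keep Ostrovsky's subspace exchange, which inserts an input code into a
\emph{host} code. What changes is the reason that the two codes stay apart.
In~\cite{Ost26} the input is confined to a small Hamming ball, which dilutes its
relative distance by a factor of more than $240$. We let the input spread over
all positions and make it small in another sense: it has small dimension, or it
uses a small part of each position, or it has small rank over a subfield. Each
choice has a matching host, and none dilutes the relative distance.

\subsection{Saturating Metric Completion}

A stabilizer code on $N$ \emph{sites}, each consisting of $L$ qubits, is given
by an isotropic subspace $S$. The weight $|v|$ of a vector is its number of
nonzero sites. We write $\qd(S)$ for the quantum distance and $d(U)$ for the
least nonzero weight in a subspace $U$. For $R>0$, ``rate $R$'' means rate at
least $R$. ``Rate $0$'' means a stabilizer state, that is, $S=S^\perp$.
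Section~\ref{sec:prelim} has the full definitions.

Call $S$ a \emph{completion of $U\neq0$ through $H$} if
\[
 U\leq S^\perp,\qquad S\cap U=0\ \text{ unless }S=S^\perp,\qquad
 |v|>H\ \text{ for all }v\in S^\perp\setminus U .
\]
Every nonzero vector of $U$ then counts toward the distance, and no other vector
of weight at most $H$ does. Hence
\begin{equation}\label{eq:saturate}
 \qd(S)\leq d(U),\quad\text{with equality unless }\qd(S)>H .
\end{equation}
Let $h$ be the binary entropy function. Define $\gv(R),\sd(R)\in(0,1/2)$ by
\[
 h(\gv)+\gv\log_23=1-R,\qquad 2h(\sd)=1-R .
\]
These are the Gilbert--Varshamov (GV) distances of qubit stabilizer
codes~\cite{CRSS97} and of CSS codes with identical $X$- and
$Z$-checks~\cite{CS96}. We have $\gv(0)=0.1892\ldots$ and
$\sd(0)=0.1100\ldots$.

\begin{maintheorem}[Saturating metric completion]\label{thm:main}
Fix $R\in[0,1)$ and a sufficiently small $\eps>0$. There is $\eta>0$ such that
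the following holds for large $n$. Let $C$ be a nonzero linear code of length
$n$ and dimension at most $\eta n$. In each setting below one can construct, in
polynomial time, an isotropic space $U$ on $N=\Theta(n)$ sites with
\[
 d(U)/N=d(C)/n ,
\]
and a completion $S$ of $U$ through $H$ that has rate $R$.
\begin{enumerate}
\item[(i)] $C$ is binary, the sites are qubits, $N=n$, and $H=(\gv(R)-\eps)N$.
\item[(ii)] $C$ is binary with no word of weight above $n/2$, the output is a
CSS code with identical checks on $N=2n$ qubits, and $H=(\sd(R)-\eps)N$.
\item[(iii)] $C$ is binary, each site has a fixed odd number $L\geq7$ of qubits
with $L>4/(1-R)$, and $H=\bigl(\frac{1-R}2-\frac2L\bigr)N$.
\item[(iv)] $C$ is a code over $\F_4$, $R>0$, $N=n$, each site has $2N$ qubits,
and $H=\lfloor(1-R)N/2\rfloor$. The rate is exactly $1-2H/N$.
\end{enumerate}
The constructions in (i) and (ii) are randomized and fail with probability
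$2^{-\Omega(N)}$. Those in (iii) and (iv) are deterministic.
\end{maintheorem}

In (ii), vectors are taken modulo the all-ones word; see
Section~\ref{sec:quantum-prelim}. Distances to cosets are also preserved up to
the cutoff; see Section~\ref{sec:cosets}.

\subsection{Sharp additive hardness for quantum and graph-state distance}

If it is hard to distinguish distance at most $N^\eps$, with $\eps<1$, from
distance at least $\delta N$, then approximation within additive error $cN$ is
hard for every $c<\delta/2$. By a \emph{deterministic} reduction we mean a Karp
reduction. A \emph{one-sided} reduction is randomized. It always maps YES
instances (small distance) to YES instances, and it maps NO instances to NO
instances with probability at least $3/4$. A problem that is NP-hard under
one-sided reductions has no deterministic polynomial-time algorithm unless
$\mathsf{NP}\subseteq\mathsf{coRP}$, that is, unless $\mathsf{NP}=\mathsf{ZPP}$.

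\paragraph{Distance of a quantum code.}
Let $\delta^*(R)$ be the limit superior, as $N\to\infty$, of the best relative
distance of an $N$-qubit stabilizer code of rate $R$. It is known that
$\gv(R)\leq\delta^*(R)\leq1/3$~\cite{CRSS97,Rai99b}. To our knowledge it is open
whether the first inequality is ever strict.

\begin{theorem}[Hardness of quantum distance up to the GV bound]\label{thm:codes}
Fix $0<R<R'<1$ and $\eps>0$. For $N$-qubit stabilizer codes of rate $R$, it is
NP-hard to distinguish distance at most $N^\eps$ from distance at least
\begin{enumerate}
\item[(a)] $(\gv(R)-\eps)N$, under one-sided reductions;
\item[(b)] $\bigl(\frac12(1-R/R')\,\delta^*(R')-\eps\bigr)N$, under
deterministic reductions.
\end{enumerate}
Both statements hold for CSS codes with identical checks, with $\sd$ in place of
$\gv$ and $\delta^*$.
\end{theorem}

The blind guess $\delta^*(R)N/2$ has error at most $(\delta^*(R)/2+o(1))N$. So
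part~(a) is optimal at every rate at which the GV bound is tight. Part~(b), with
$R'=\sqrt R$ and $R\to0$, determines the best achievable constant to within a
factor $2+o(1)$, whatever the value of $\delta^*$ and assuming only
$\mathsf P\neq\mathsf{NP}$.

\paragraph{Graph-state distance.}
Write $d(\Gamma)$ for the distance of the graph state with adjacency matrix
$\Gamma$.

\begin{theorem}[Hardness of graph-state distance up to the GV bound]\label{thm:graphs}
Fix $\eps>0$. For graphs on $N$ vertices, it is NP-hard to distinguish
$d(\Gamma)\leq N^\eps$ from
\begin{enumerate}
\item[(a)] $d(\Gamma)\geq(\gv(0)-\eps)N$, under one-sided reductions;
\item[(b)] $d(\Gamma)\geq(\sd(0)-\eps)N$, under one-sided reductions;
\item[(c)] $d(\Gamma)\geq(1/28-\eps)N$, under deterministic reductions.
\end{enumerate}
In (b) and (c) the graphs are balanced and bipartite, and $\Gamma^2=I$.
\end{theorem}

Appendix~\ref{app:exact} sharpens part~(a) of both theorems: the NO instances
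can be taken within \emph{one} of the finite-length GV distance.

\paragraph{Larger local dimension.}
By the quantum Singleton bound~\cite{Rai99a}, a code of rate $R$ on $N$ sites
has distance at most $(1-R)N/2+1$. Codes that meet this bound are called
\emph{quantum MDS}, and states that meet it are \emph{absolutely maximally
entangled}. Guessing the midpoint of the possible range gives error at most
$(1-R)N/4$.

\begin{theorem}[Hardness up to the Singleton bound]\label{thm:qudits}
Fix $R\in[0,1)$ and $\eps>0$. The following problems on $N$ sites are NP-hard
under deterministic reductions.
\begin{enumerate}
\item[(a)] For fixed odd $L\geq7$ with $L>4/(1-R)$, and codes of rate $R$ with
$L$ qubits per site: distinguish distance at most $N^\eps$ from distance above
$\bigl(\frac{1-R}2-\frac2L\bigr)N$.
\item[(b)] For $r=\lfloor(1-R)N/2\rfloor$, and codes of rate exactly $1-2r/N$
with $2N$ qubits per site: distinguish distance at most $N^\eps$ from the
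Singleton distance $r+1$.
\end{enumerate}
\end{theorem}

In (b), additive error $r/2$ is trivial and additive error $r/2-N^\eps$ is
NP-hard.

\medskip
The table lists constants $c_0$ such that error $cN$ is hard for every $c<c_0$.
For codes we let $R\to0$. The construction of~\cite{Ost26} maps a code of length
$m$ to an instance of length $N\geq120(4m+1)$ and distance at most $2m$. The
guess $N/480$ is within $N/480$ on all these instances, which explains the
first column.

\begin{center}
\begin{tabular}{l|c|c|c}
 problem & \cite{Ost26} & here, deterministic & here, one-sided\\ \hline
 qubit stabilizer codes & $<1/480$ & $0.0473$ & $0.0946$\\
 CSS codes, identical checks & $<1/480$ & $0.0275$ & $0.0550$\\
 graph states & $<1/480$ & $1/56$ & $0.0946$\\
 balanced bipartite, $\Gamma^2=I$ & $<1/480$ & $1/56$ & $0.0550$\\
 $L$ qubits per site, $L\geq7$ odd & -- & $1/4-1/L$ & --\\
 $2N$ qubits per site & -- & $1/4$ (optimal) & --
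\end{tabular}
\end{center}

We do not reach the GV bound for qubits deterministically. Such a reduction,
run on unsatisfiable formulas, would construct qubit codes on the GV bound in
polynomial time, and we know of no such construction. Our checks are not sparse.
We also drop two side promises of~\cite{Ost26}: linear distance in the YES
case, and stabilizer weights that exceed a multiple of the distance.

\subsection{Classical consequences and related work}\label{sec:related}

Dumer, Micciancio and Sudan~\cite{DMS03} proved constant-factor and linear
additive hardness for classical minimum distance under randomized reductions.
We start from the following deterministic results.

\begin{theorem}[Cheng--Wan~\cite{CW12}; Hair--Sahai~{\cite[Theorem~1.6]{HS26}}]
\label{thm:mdp}
Fix a finite field $\F_q$. Given $C_0\leq\F_q^m$ and an integer $t\geq1$, it is
NP-hard under deterministic reductions to distinguish $d(C_0)\leq t$ from
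$d(C_0)>\gamma t$. This holds for every constant $\gamma>1$~\cite{CW12}, and for
$\gamma=m^{1-\alpha}$ with any fixed $\alpha\in(0,1)$~\cite{HS26}.
\end{theorem}

The recent preprint~\cite{HS26} is needed only for the bound $N^\eps$. With
\cite{CW12} alone, all our results hold with $\eps N$ in its place, and the table
is unchanged. Multiplicative hardness $N^{1-\eps}$ for quantum distance already
follows by combining~\cite{HS26} and~\cite{Ost26}. Our contribution is the size
of the distance in the NO case. The same gain appears for two classical problems.

\begin{corollary}[Self-dual codes]
For fixed $\eps>0$ and binary self-dual codes of length $N$, it is NP-hard to
distinguish distance at most $N^\eps$ from distance at least $(\sd(0)-\eps)N$
under one-sided reductions, and from distance at least $(1/28-\eps)N$ under
deterministic reductions.
\end{corollary}

\begin{proof}
Section~\ref{sec:graphs} obtains the graphs of Theorem~\ref{thm:graphs}(b,c) from
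self-dual codes of the same length and distance.
\end{proof}

\begin{corollary}[MDS codes]\label{cor:mds}
Fix $R\in(0,1)$, $\eps>0$, and a power of two $q\geq2/R$. Given a code of even
length $N$ and dimension $\lceil RN\rceil$ over $\F_{q^N}$, it is NP-hard under
deterministic reductions to decide whether it is MDS or has distance at most
$N^\eps$.
\end{corollary}

\begin{proof}
Take $C\leq\F_q^N$ from Lemma~\ref{lem:source}, with $\eta<\min\{\eps,R/2\}$. In
the notation of Proposition~\ref{prop:rank}, output $B=G_j+C_F$ with
$j=\lceil RN\rceil-\dim C$. A sum with a nonzero component in $G_j$ has weight
above $N-\lceil RN\rceil$. In particular $\dim B=\lceil RN\rceil$. In the NO case
$d(C_F)>(1-R)N$, so $B$ is MDS. In the YES case $d(B)\leq d(C)\leq N^\eps$.
\end{proof}

Hardness of recognizing MDS codes over large fields, without a gap, goes back to
Vardy~\cite{Var97}.

\paragraph{Remark.}
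Several ingredients are borrowed. The exchange in Lemma~\ref{lem:exchange} is
Ostrovsky's~\cite[Lemma~8]{Ost26}, written for symplectic spaces and for hosts
that need not be maximal. Kapshikar~\cite{Kap26} pairs a padded input with a
random graph and uses a first-moment bound to get a one-sided reduction.
Proposition~\ref{prop:random} is the analogous bound for random isotropic spaces.
Lemma~\ref{lem:source} applies standard distance
amplification~\cite{ABNNR92,AGHP92}. Quantum codes from algebraic geometry are
due to Ashikhmin, Litsyn and Tsfasman~\cite{ALT01}, and quantum concatenation to
Knill and Laflamme~\cite{KL96}. Combining a Gabidulin code~\cite{Gab85} with a
code over a subfield is familiar from locally repairable codes~\cite{SRKV13}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:completion} derives the
main theorem from three statements about hosts. Section~\ref{sec:hardness} proves
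the hardness results, and Section~\ref{sec:hosts} constructs the hosts.
Appendix~\ref{app:exact} treats the finite-length GV bound.

%=====================================================================
\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Subspaces are given by bases, and $U\leq V$ denotes a subspace. Hamming weight is
written $\wt$, and $\ones$ is the all-ones word. A code of length $N$ and
dimension $k$ is MDS if its distance is $N-k+1$; its dual is then MDS as well.
Fixed parameters are rational, implied constants may depend on them, and all
lengths are assumed large in terms of them.

\subsection{Quantum codes as isotropic subspaces}\label{sec:quantum-prelim}

A \emph{weighted symplectic space} is a finite $\F_2$-space $V$ with a
nondegenerate alternating form $\omega$ and a nonnegative integer weight $|v|$
that vanishes only at $0$. A subspace $S$ is \emph{isotropic} if $S\leq S^\perp$
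and \emph{Lagrangian} if $S=S^\perp$. For isotropic $S$ put
\[
 \qd(S)=\begin{cases}
 \min\{|v|:v\in S^\perp\setminus S\}&\text{if }S\neq S^\perp,\\
 \min\{|v|:v\in S\setminus\{0\}\}&\text{if }S=S^\perp.
 \end{cases}
\]
We use two such spaces.

The first is $V_{N,L}=(\F_2^L)^N\times(\F_2^L)^N$, with
$\omega((x,z),(x',z'))=x\cdot z'+z\cdot x'$. The weight of $(x,z)$ is the number
of $i\leq N$ with $(x_i,z_i)\neq0$. An isotropic $S$ describes a stabilizer code
on $N$ sites of $L$ qubits, with rate $1-\dim S/(NL)$ and distance $\qd(S)$.

The second, for even $N\geq4$, is
$E_N=\{v\in\F_2^N:\wt(v)\text{ even}\}/\langle\ones\rangle$, with the dot product
and $|v|=\min\{\wt(v),N-\wt(v)\}$. It has dimension $N-2$. The preimage
$\tilde S\leq\F_2^N$ of an isotropic $S$ is self-orthogonal, and $\tilde S^\perp$
is the preimage of $S^\perp$. So $\operatorname{CSS}(\tilde S,\tilde S)$ encodes
$N-2-2\dim S$ qubits and has distance $\qd(S)$. If $S$ is Lagrangian, then
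$\tilde S$ is a self-dual code of distance $\qd(S)$.

To expand a pair of vectors over $\F_{2^a}$ into bits, we use an $\F_2$-basis for
the first vector and the trace-dual basis for the second. The binary dual of an
expanded $\F_{2^a}$-linear code is the expansion of its dual in the other basis.
Thus linear codes $X,Z\leq\F_{2^a}^N$ give a subspace $X\times Z\leq V_{N,a}$ with
\begin{equation}\label{eq:css}
 (X\times Z)^\perp=Z^\perp\times X^\perp .
\end{equation}

\subsection{Graph states as Lagrangian subspaces}

For a simple graph with adjacency matrix $\Gamma$, the space
$S_\Gamma=\{(x,\Gamma x)\}\leq V_{N,1}$ is Lagrangian, and
$d(\Gamma)=\qd(S_\Gamma)$. We use two known conversions.

\begin{lemma}\label{lem:graph}
The following take deterministic polynomial time.
\begin{enumerate}
\item[(a)] \cite{VDD04} A Lagrangian $S\leq V_{N,1}$ can be mapped to some
$S_\Gamma$ by invertible linear maps on the individual sites. In particular
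$d(\Gamma)=\qd(S)$.
\item[(b)] \cite{GJS25}, \cite[Lemma~6]{Ost26} From a self-dual $P\leq\F_2^N$ one
obtains a balanced bipartite graph on $N$ vertices with $\Gamma^2=I$ and
$d(\Gamma)=d(P)$.
\end{enumerate}
\end{lemma}

%=====================================================================
\section{Saturating metric completion}\label{sec:completion}

Let $H\geq0$. Adapting the terminology of~\cite{Ost26}, we say that an isotropic
host $M$ \emph{protects} a subspace $W$ \emph{through $H$} if
\begin{equation}\label{eq:protect}
 |u+w|>H\qquad\text{for all }u\in M^\perp\setminus\{0\}\text{ and }w\in W .
\end{equation}
This implies $M^\perp\cap W=0$. We put no upper bound on the weights in $W$. The
next three propositions supply the hosts and are proved in
Section~\ref{sec:hosts}.

\begin{proposition}[Random hosts]\label{prop:random}
Let $V$ be a weighted symplectic space, $W\leq V$, and $B_H=\{v:|v|\leq H\}$. A
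uniformly random isotropic $M$ of dimension $s$ protects $W$ through $H$ except
with probability at most $2^{\dim W-s}\,\#B_H$. It can be sampled in polynomial
time, with an exponentially small probability of aborting.
\end{proposition}

\begin{proposition}[Hosts with a spare qubit]\label{prop:tag}
Fix $R\in[0,1)$ and an odd $L\geq7$ with $\delta:=\frac{1-R}2-\frac2L>0$. Given
$n$, one can compute in deterministic $\operatorname{poly}(n)$ time a multiple
$N=O(n)$ of $n$ and an isotropic $M\leq V_{N,L}$ of rate $R$ with the following
property. Every nonzero vector of $M^\perp$ has more than $\delta N$ nonzero
sites even after the last qubit of each site is deleted.
\end{proposition}

\begin{proposition}[Rank-metric hosts]\label{prop:rank}
Fix a power of two $q$, and let $F=\F_{q^N}$. One can compute in deterministic
$\operatorname{poly}(N)$ time nested MDS codes $G_1\leq\dots\leq G_N=F^N$, with
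$\dim G_j=j$, that have the following property. If $C\leq\F_q^N$ has dimension
$k\geq1$ and $C_F$ is its $F$-span, then $d(C_F)=d(C)$ and
\[
 \wt(u+w)>N-j-k\qquad\text{for all }u\in G_j\setminus\{0\}\text{ and }w\in C_F .
\]
\end{proposition}

\subsection{Main construction: the exchange}

Given isotropic subspaces $M$ and $U\neq0$, define
\[
 K=M\cap U^\perp,\qquad A=K+U .
\]
For positive rate we output $S=K$. For rate $0$ we take $M$ Lagrangian and output
$S=A$. Both are computed by Gaussian elimination.

\begin{lemma}[Exchange]\label{lem:exchange}
Suppose that $M^\perp\cap U=0$. Then $\dim K=\dim M-\dim U$ and $K\cap U=0$. If
$M$ is Lagrangian, so is $A$. For either output,
\begin{equation}\label{eq:sandwich}
 U\leq S^\perp\leq M^\perp\oplus U\qquad\text{and}\qquad\qd(S)\leq d(U).
\end{equation}
\end{lemma}

\begin{proof}
Taking complements gives $K^\perp=M^\perp+U$, and this sum is direct. This yields
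the dimension of $K$. Since $K\leq M\leq M^\perp$, we have $K\cap U=0$. So
$U\setminus\{0\}\subseteq K^\perp\setminus K$, which proves~\eqref{eq:sandwich}
for $S=K$. The spaces $K$ and $U$ are isotropic and mutually orthogonal, so $A$
is isotropic, of dimension $\dim M$. If $M$ is Lagrangian, it follows that
$U\leq A=A^\perp\leq K^\perp$, which proves~\eqref{eq:sandwich} for $S=A$.
\end{proof}

\subsection{Coset distances below the cutoff}\label{sec:cosets}

\begin{lemma}[Saturation]\label{lem:coset}
Suppose that $M$ protects $W$ through $H$ and that $0\neq U\leq W$ is isotropic.
Then for every $y\in W$,
\[
 \{p\in y+S^\perp:|p|\leq H\}=\{p\in y+U:|p|\leq H\}.
\]
In particular, $S$ is a completion of $U$ through $H$.
\end{lemma}

\begin{proof}
The right side lies in the left side because $U\leq S^\perp$.
By~\eqref{eq:sandwich}, a vector $p\in y+S^\perp$ has the form $u+w$ with
$u\in M^\perp$ and $w\in y+U\subseteq W$. If $|p|\leq H$, then~\eqref{eq:protect}
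forces $u=0$. The last claim follows from the case $y=0$ and
Lemma~\ref{lem:exchange}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
Let $k=\dim C$. By Lemma~\ref{lem:coset} it suffices to give $U$ and a host of
rate $R$ that protects $U$ through $H$. Indeed, passing from $M$ to $K$ only
raises the rate.

(i) In $V_{N,1}$ take $U=C\times0$, and let $M$ be random of dimension
$s=\lfloor(1-R)N\rfloor$. With $\delta=H/N$ we have
$\#B_H\leq2^{(h(\delta)+\delta\log_23)N}$. Since $\delta<\gv(R)$, this is at most
$2^{(1-R-2\eta)N}$ for small $\eta$. Proposition~\ref{prop:random} bounds the
failure probability by $2^{1-\eta N}$.

(ii) In $E_N$ let $U$ be the image of $\{(c,c):c\in C\}$. It is isotropic, and
$|(c,c)|=2\wt(c)$ because $\wt(c)\leq n/2$. Let $M$ be random of dimension
$s=\lfloor(1-R)N/2\rfloor-1$. It has rate $R$, and it is Lagrangian if $R=0$.
For small $\eta$ we have $\#B_H\leq2^{h(H/N)N}\leq2^{((1-R)/2-2\eta)N}$. The
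failure probability is at most $2^{2-\eta N}$.

(iii) Take $N$ and $M$ from Proposition~\ref{prop:tag}. Repeat each word of $C$
exactly $N/n$ times, and write the resulting $N$ bits in the $x$-coordinates of
the last qubits of the $N$ sites. These vectors form an isotropic space $U$ with
$d(U)=(N/n)\,d(C)$. Deleting the last qubits sends $U$ to zero, so $M$ protects
$U$ through $H$.

(iv) Use Proposition~\ref{prop:rank} with $q=4$, so that a symbol of $F$ has $2N$
bits. Take $\eta\leq R$ and put $j=N-H-k$. Then $j\geq H$. Let
\[
 U=C_F\times0,\qquad M=G_H\times G_j^\perp .
\]
By~\eqref{eq:css}, $M^\perp=G_j\times G_H^\perp$, which contains $M$. Let
$(x,z)\in M^\perp$ be nonzero and let $w\in C_F$. If $z\neq0$, then $\wt(z)>H$,
since $G_H^\perp$ is MDS. Otherwise $x\neq0$ and $\wt(x+w)>N-j-k=H$. So $M$
protects $U$ through $H$. In this case we check the rate on $K$ itself. Over $F$
the dimensions of $M$ and $U$ are $2H+k$ and $k$. Hence $K$ has binary dimension
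$2H\cdot2N$, and its rate is $1-2H/N\geq R$.
\end{proof}

%=====================================================================
\section{Hardness applications}\label{sec:hardness}

By~\eqref{eq:saturate}, we need classical instances whose relative distance is
tiny in the YES case and above the cutoff in the NO case.

\begin{lemma}[Amplified instances]\label{lem:source}
Fix a power of two $q$ and $\eta\in(0,1/4)$. Consider nonzero codes
$C\leq\F_q^n$ with $n$ even, $\dim C\leq\eta n$, and all weights at most
$(1-1/q)n$. It is NP-hard under deterministic reductions to distinguish
\[
 d(C)\leq n^\eta\qquad\text{from}\qquad d(C)\geq(1-1/q-\eta)n .
\]
With $\eta n$ in place of $n^\eta$, the proof uses only the constant-factor part
of Theorem~\ref{thm:mdp}.
\end{lemma}

\begin{proof}
Let $(C_0,t)$ be an instance of Theorem~\ref{thm:mdp} of length $m$, and put
$D=\gamma t$. We may assume that $m$ is large, $C_0\neq0$ and $D<m$, since the
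other instances are trivial. Let $s=\lceil8m/(\eta D)\rceil\leq9m/(\eta D)$.

In deterministic time $\operatorname{poly}(m,s)$ one can construct an $s$-regular
bipartite multigraph, with $m$ vertices on each side, whose biadjacency matrix
$B$ has second singular value at most $2\sqrt{s-1}$~\cite{MSS15,Coh16}. Let $T$
be a set of $\tau\geq D$ left vertices, with indicator vector $\ones_T$. The
vector $B(\ones_T-\frac\tau m\ones)$ has squared norm at most $4s\tau$. Its entry
at a right vertex with no neighbor in $T$ is $-s\tau/m$. So the number of such
vertices is at most
\begin{equation}\label{eq:miss}
 4m^2/(s\tau)\leq\eta m/2 .
\end{equation}

Let $\ell$ be the least power of $q$ with $\ell\geq2s/\eta$. Write a word
$c\in C_0$ on the left vertices. A right vertex that sees the values
$y_0,\dots,y_{s-1}$ along its edges outputs the $\ell^2$ symbols
\[
 \operatorname{Tr}_{\F_\ell/\F_q}\Bigl(b\sum_{i<s}y_ia^i\Bigr),
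 \qquad(a,b)\in\F_\ell^2 .
\]
For fixed $a$, the fraction of $b$ that give a nonzero symbol is $1-1/q$ if the
sum is nonzero, and $0$ otherwise. If $y\neq0$, the sum vanishes for at most an
$\eta/2$ fraction of the $a$. This encoding is therefore linear and injective.
Its image $C$ has even length $n=m\ell^2$, dimension at most $m\leq\eta n$, and
all weights at most $(1-1/q)n$.

In the NO case, \eqref{eq:miss} gives
$d(C)\geq(1-\eta/2)^2(1-1/q)n\geq(1-1/q-\eta)n$. In the YES case some nonzero
word reaches at most $st\leq9m/(\eta\gamma)$ right vertices, so
\[
 d(C)\leq9m\ell^2/(\eta\gamma).
\]
For $\gamma=9/\eta^2$ this equals $\eta n$. For $\gamma=m^{1-\eta/4}$ we have
$\ell=O(s)=O(m^{\eta/4})$, so $d(C)=O(m^{3\eta/4})$, which is at most $n^\eta$.
\end{proof}

Below, $\eta$ is always small in terms of the other fixed parameters. In
particular $\eta<\eps$. In the YES case each output has length $N=\Theta(n)$ and
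distance at most $\max\{2,(N/n)\,d(C)\}$, which is at most $N^\eps$.

\subsection{Application to quantum code distance}

\begin{proof}[Proof of Theorem~\ref{thm:qudits}]
(a) Apply Main Theorem~\ref{thm:main}(iii) to a binary instance of
Lemma~\ref{lem:source}, with $\eta<2/L$. In the YES case
$\qd(S)\leq d(U)\leq N^\eps$. In the NO case $d(U)\geq(1/2-\eta)N>H$,
so~\eqref{eq:saturate} gives $\qd(S)>H$.

(b) For $R>0$, apply Main Theorem~\ref{thm:main}(iv) to an instance over $\F_4$.
The YES case is as before. In the NO case $d(U)\geq(3/4-\eta)N>r$, so $\qd(S)>r$.
The Singleton bound then gives $\qd(S)=r+1$.

For $R=0$, take the code $B$ of Corollary~\ref{cor:mds} with rate $1/2$ and
$q=4$. By~\eqref{eq:css}, $S=B\times B^\perp$ is Lagrangian, and
$\qd(S)=\min\{d(B),d(B^\perp)\}$. In the YES case this is at most $N^\eps$. In
the NO case both codes are MDS, and it equals $N/2+1$.
\end{proof}

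\begin{proof}[Proof of Theorem~\ref{thm:codes}]
(a) Run the construction of Main Theorem~\ref{thm:main}(i), or (ii) for identical
checks, on a binary instance of Lemma~\ref{lem:source}. If the sampler aborts, or
if $M^\perp\cap U\neq0$, output instead a trivial instance of the required class
with distance at most $2$. Both events can be tested in polynomial time. In the
YES case, Lemma~\ref{lem:exchange} then bounds the distance by $N^\eps$ for every
outcome of the coins. In the NO case $d(U)\geq(1/2-\eta)N>H$, so the distance
exceeds $H$ with probability $1-2^{-\Omega(N)}$.

(b) We concatenate with a fixed inner code. Choose a stabilizer code $S_0$ of
rate $R'$, large constant length $n_0$, and distance
$d_0\geq(\delta^*(R')-\eps/2)n_0$. Write $\dim(S_0^\perp/S_0)=2L$. If $L$ is
even, add one vector of $S_0^\perp\setminus S_0$ to $S_0$. This lowers $L$ by one
and does not lower the distance. Now $L$ is odd and grows with $n_0$, and the
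exact rate $R_0$ of $S_0$ is at least $R'-2/n_0>R$.

Let $S\leq V_{N,L}$ be an instance of Theorem~\ref{thm:qudits}(a) of rate
$R/R_0$. Symplectic spaces of equal dimension are isomorphic, so we may identify
$S_0^\perp/S_0$ with one site. This gives a surjection
$\pi:(S_0^\perp)^N\to V_{N,L}$ that preserves the form and has kernel $S_0^N$.
Output $S'=\pi^{-1}(S)$, a code on $n_0N$ qubits.

Since $S'\geq S_0^N$, we have $S'^\perp=\pi^{-1}(S^\perp)$. So $S'$ is isotropic
and $S'^\perp/S'\cong S^\perp/S$. Its rate is the product of the two rates, which
is at least $R$. A vector of $S'^\perp\setminus S'$ maps into
$S^\perp\setminus S$, and each nonzero site of the image comes from a block of
weight at least $d_0$. Conversely, a vector of $S^\perp\setminus S$ has a lift
that vanishes on the blocks of its zero sites. Hence
\[
 d_0\,\qd(S)\leq\qd(S')\leq n_0\,\qd(S).
\]
The upper bound settles the YES case. In the NO case the relative distance of
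$S'$ exceeds
\[
 \Bigl(\frac{1-R/R_0}{2}-\frac2L\Bigr)\frac{d_0}{n_0},
\]
which is at least $\frac12(1-R/R')\delta^*(R')-\eps$ when $n_0$ is large.

For identical checks, apply Proposition~\ref{prop:random} in $E_{n_0}$ with
$W=0$. It gives a self-orthogonal $S_0\leq\F_2^{n_0}$ that contains $\ones$ and
whose CSS code has rate $R'$ and relative distance at least $\sd(R')-\eps/2$. The
dot product is alternating and nondegenerate on $S_0^\perp/S_0$. The same
argument now produces a self-orthogonal $S'\leq\F_2^{n_0N}$, and we output
$\operatorname{CSS}(S',S')$.
\end{proof}

\subsection{Application to graph-state distance}\label{sec:graphs}

Concatenation creates stabilizers of constant weight, so it cannot be used for
states. The deterministic reduction uses the following statement instead. It is
proved in Section~\ref{sec:selfdual}.

\begin{proposition}[Deterministic self-dual codes]\label{prop:selfdual}
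Fix $\eta\in(0,1/28)$. From a nonzero $C\leq\F_2^n$ one can compute, in
deterministic polynomial time, a binary self-dual code $P$ of length
$N=\Theta(n)$ with $d(P)/N\leq d(C)/n$. If $d(C)\geq(1/2-\eta)n$, then
$d(P)\geq(1/28-\eta)N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The proof of Theorem~\ref{thm:codes}(a) applies unchanged with $R=0$. With
setting~(i) it produces a Lagrangian subspace of $V_{N,1}$, and
Lemma~\ref{lem:graph}(a) gives part~(a). With setting~(ii) it produces a
self-dual code, and Lemma~\ref{lem:graph}(b) gives part~(b). For part~(c), apply
Proposition~\ref{prop:selfdual} to a binary instance of Lemma~\ref{lem:source},
and then apply Lemma~\ref{lem:graph}(b).
\end{proof}

%=====================================================================
\section{Hosts for undiluted codes}\label{sec:hosts}

\subsection{Random hosts}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
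The symplectic group is transitive on nonzero vectors and preserves the
distribution of $M$. So every $v\neq0$ satisfies
\begin{equation}\label{eq:hit}
 \Pr[v\in M^\perp]=\frac{2^{\dim V-s}-1}{2^{\dim V}-1}\leq2^{-s}.
\end{equation}
Protection fails exactly when $M^\perp$ contains a nonzero vector of $B_H+W$. A
union bound over this set gives the claim.

To sample $M$, start from $M_0=0$ and repeatedly add a uniform vector of
$M_i^\perp\setminus M_i$. A uniform vector of $M_i^\perp$ lies outside $M_i$ with
probability at least $3/4$. We allow $\dim V$ attempts at each step and abort if
all of them fail.
\end{proof}

\subsection{Hosts with a spare qubit}

We use the following form of the standard construction of algebraic geometry
codes.

\begin{lemma}[Codes from the Garcia--Stichtenoth tower]\label{lem:ag}
Fix a power of two $\ell\geq4$ and $\eta>0$. Given $b$, one can compute in
deterministic $\operatorname{poly}(b)$ time a multiple $\nu=O(b)$ of $b$, an
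integer $g\leq(\frac1{\ell-1}+\eta)\nu$, and nested codes
$D_j\leq\F_{\ell^2}^\nu$ for $g\leq j\leq\nu-g$. These codes contain the constant
words, and
\[
 \dim D_j=j,\qquad d(D_j)>\nu-j-g,\qquad d(D_j^\perp)>j-g .
\]
\end{lemma}

\begin{proof}
Level $i$ of the tower of~\cite{GS96} has genus $g\leq\ell^i$, a rational place
$P_\infty$, and at least $\nu_i=\ell^i(\ell-1)$ other rational places. Generator
matrices of its one-point codes on these $\nu_i$ places can be computed in
polynomial time~\cite{SAKSD01}. Take the first level with
$\nu_i\geq(1+1/\eta)b$, and let $\nu$ be the largest multiple of $b$ that is at
most $\nu_i$. Then $b\leq\eta\nu$ and $g\leq(\nu+b)/(\ell-1)$, which gives the
bound on $g$. Let $D_j$ be the evaluation of the Riemann--Roch space of
$(j+g-1)P_\infty$ at $\nu$ of the places. The degree lies between $2g-1$ and
$\nu-1$. So the dimension is $j$ by Riemann--Roch, and the two inequalities are
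the Goppa bounds for the code and its dual.
\end{proof}

The host is a code with slightly more symbols than there are sites. We break the
surplus symbols into qubits and give one to each site.

\begin{proof}[Proof of Proposition~\ref{prop:tag}]
Put $a=L-1$ and $\ell=2^{a/2}$. Since $L\geq7$, we have $\ell-1\geq L$. Apply
Lemma~\ref{lem:ag} with $b=2Ln$ and $\eta=\delta/(2L)$. Set $N=\nu a/L$, which is
a multiple of $n$, and $r=\lfloor(1-R)\nu/2\rfloor$. For large $n$,
\begin{equation}\label{eq:tag}
 r-g-\frac\nu L\;\geq\;(\delta-\eta)\nu-1
 \;=\;\frac{2L-1}{2L-2}\,\delta N-1\;\geq\;\delta N .
\end{equation}
In particular $g\leq r\leq\nu-r\leq\nu-g$. Define $M=D_r\times D_{\nu-r}^\perp$.
By~\eqref{eq:css}, $M^\perp=D_{\nu-r}\times D_r^\perp$, which contains $M$. The
rate of $M$ is $1-2r/\nu\geq R$. If $R=0$, then $r=\nu/2$ and $M$ is Lagrangian.
Every nonzero vector of $M^\perp$ is nonzero on more than $r-g$ symbols.

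Expand each symbol into $a$ qubits, which gives $\nu a=NL$ qubits in all. For
$i\leq N$, symbol $i$ supplies the first $a$ qubits of site $i$. The remaining
$\nu-N=\nu/L$ symbols consist of exactly $N$ qubits, and these become the last
qubits of the $N$ sites. Deleting them removes only $\nu/L$ symbols, and the
surviving symbols lie in distinct sites. By~\eqref{eq:tag}, more than $\delta N$
sites remain nonzero.
\end{proof}

\subsection{Rank-metric hosts}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
The field $F$ can be constructed in deterministic polynomial time~\cite{Sho90}.
Let $\beta_1,\dots,\beta_N$ be a basis of $F$ over $\F_q$. Let $G_j$ be the
Gabidulin code
\[
 G_j=\Bigl\{(f(\beta_1),\dots,f(\beta_N)):
 f(X)=\sum_{0\leq i<j}f_iX^{q^i},\ f_i\in F\Bigr\}.
\]
For $v\in F^N$, let $\rk(v)$ be the dimension of the $\F_q$-span of its entries.
Rank is subadditive, and $\rk(v)\leq\wt(v)$.

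A nonzero $f$ as above is $\F_q$-linear and has at most $q^{j-1}$ roots. Its
image therefore has dimension at least $N-j+1$. So the corresponding word $u$ has
$\rk(u)\geq N-j+1$. In particular $G_j$ is MDS of dimension $j$.

Let $c_1,\dots,c_k$ be a basis of $C$. The entries of
$w=\sum_i\lambda_ic_i\in C_F$ lie in the $\F_q$-span of
$\lambda_1,\dots,\lambda_k$. Thus $\rk(w)\leq k$, however large $\wt(w)$ may be.
It follows that
\[
 \wt(u+w)\geq\rk(u)-\rk(w)>N-j-k .
\]
Finally, each $w\in C_F$ can be written as $\sum_i\beta_iw_i$ with $w_i\in C$,
and its support is the union of the supports of the $w_i$. Since
$C\subseteq C_F$, this gives $d(C_F)=d(C)$.
\end{proof}

\subsection{Constructing binary self-dual codes}\label{sec:selfdual}

We use Ostrovsky's prefix-sum construction~\cite[Lemma~13]{Ost26}. Given
$E\leq\F_2^{n'}$ with $\ones\in E$, it produces in deterministic polynomial time
a self-dual $P\leq\F_2^{2n'}$ with $d(P)\geq\min\{d(E^\perp),2d(E)\}$. The code
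$P$ contains each word of $E$ with every coordinate repeated twice.

\begin{proof}[Proof of Proposition~\ref{prop:selfdual}]
Apply Lemma~\ref{lem:ag} with $\ell=8$ and $b=14n$, so that
$g\leq(1/7+\eta)\nu$. Let $\bar D\leq\F_2^{6\nu}$ be the binary expansion of
$D_{4\nu/7}$. It contains $\ones$, because $D_{4\nu/7}$ contains all constant
words. The first $\nu/14$ symbols consist of $3\nu/7=\rho n$ bits, where $\rho$
is an integer. Let $U$ consist of the $\rho$-fold repetitions of the words of
$C$, written on these bits. Apply the prefix-sum construction to $E=\bar D+U$.
The resulting code $P$ has length $N=12\nu=28\rho n$ and distance at most
$2\rho\,d(C)$. This proves the first claim.

Suppose now that $d(C)\geq(1/2-\eta)n$. Then $d(U)\geq(3/14-\eta)\nu$. A word of
$E$ with a nonzero component in $\bar D$ is nonzero on more than
\[
 \nu-\tfrac47\nu-g-\tfrac1{14}\nu\geq(3/14-\eta)\nu
\]
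symbols outside the first $\nu/14$. So $d(E)\geq(3/14-\eta)\nu$. Also
$E^\perp\leq\bar D^\perp$, so $d(E^\perp)>\frac47\nu-g\geq(3/7-\eta)\nu$.
Therefore $d(P)\geq(3/7-2\eta)\nu\geq(1/28-\eta)N$.
\end{proof}

%=====================================================================
%=====================================================================
\appendix
\section{Hardness within one of the finite-length GV distance}\label{app:exact}

Let $\Vol(H)=\sum_{j=0}^H3^j\binom Nj$ be the size of the ball $B_H$ in
$V_{N,1}$. Let $d_{\mathrm{GV}}(N,\kappa)$ be the largest $d$ with
$\Vol(d-1)\leq2^{N-\kappa}$. This is the distance that the usual counting
argument guarantees for $\kappa$ encoded qubits. The union bound in
Proposition~\ref{prop:random} appears to lose a factor $2^{\dim C}$ against this
count. The loss can be avoided.

\begin{theorem}
Fix $R\in[0,1)$ and $\eps>0$, and let $\kappa=\lceil RN\rceil$. For $N$-qubit
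stabilizer codes that encode $\kappa$ qubits, it is NP-hard under one-sided
reductions to distinguish distance at most $N^\eps$ from distance at least
$d_{\mathrm{GV}}(N,\kappa)-1$. For $R=0$ this holds for graph states.
\end{theorem}

\begin{proof}
We use the reduction of Theorem~\ref{thm:codes}(a), with $U=C\times0$ and
$k=\dim C$, and change only the dimension $s$ of the host. The YES case is as
before, so consider a NO instance.

Put $H=d_{\mathrm{GV}}(N,\kappa)-2$. Then $H=(\gv(R)+o(1))N$, so $H+1\leq N/4$.
For $j\leq H$, term $j+1$ of the sum defining $\Vol$ is $3(N-j)/(j+1)\geq9$ times
term $j$. Hence
\[
 \Vol(H)\leq\Vol(H+1)/9\leq2^{N-\kappa}/9 .
\]
For small $\eta$ we have $d(U)\geq N/3>H$. It therefore suffices to show that,
with probability at least $3/4$, the output is a completion of $U$ through $H$.

Suppose that $R>0$. Take $\eta\leq R$ and $s=N-\kappa+k\leq N$. Then $K$ encodes
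exactly $\kappa$ qubits. By Proposition~\ref{prop:random}, protection fails with
probability at most $2^{k-s}\Vol(H)\leq1/9$.

Suppose that $R=0$. Take $\eta\leq1/20$ and $s=N$. By~\eqref{eq:hit}, the event
$M\cap U\neq0$ has probability at most $2^{k-N}$. Otherwise the output $A$ is
Lagrangian and lies in $U^\perp\cap(M+U)$. A fixed $v\notin U$ lies in $M+U$ with
probability at most $2^{k-N}$. So $A\setminus U$ meets $B_H$ with probability at
most
\[
 2^{k-N}\,\#(B_H\cap U^\perp)=2^{-N}\sum_{u\in U}\chi(u),
 \qquad\text{where }\chi(u)=\sum_{v\in B_H}(-1)^{\omega(u,v)} .
\]
We have $\chi(0)=\Vol(H)$. For $u\neq0$, group the vectors $v$ by support. This
gives $\chi(u)=\sum_{j\leq H}e_j(a_1,\dots,a_N)$, where $e_j$ is the elementary
symmetric polynomial, $a_i=-1$ on the support of $u$, and $a_i=3$ elsewhere.
Since $u$ has weight at least $N/3$, the absolute values of the $a_i$ have mean
at most $7/3$. Maclaurin's inequality gives
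\[
 \chi(u)\leq\sum_{j\leq H}\binom Nj\Bigl(\frac73\Bigr)^j
 \leq(H+1)\Bigl(\frac79\Bigr)^H\Vol(H).
\]
Here $H\geq N/6$, so $(7/9)^H\leq2^{-0.06N}$, while $U$ has at most $2^{0.05N}$
elements. The failure probability is thus at most
$(1+o(1))2^{-N}\Vol(H)+o(1)\leq1/9+o(1)$. Lemma~\ref{lem:graph}(a) converts $A$
into a graph.
\end{proof}

\end{document}
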